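\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\makeatletter
\def\subsection{\@startsection{subsection}{2}%
   \z@{1.25\linespacing\@plus.7\linespacing}{.5\linespacing}%
   {\normalfont\bfseries}}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pt}{pt}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Cart}{\mathbf{Cart}}
\newcommand{\Set}{\mathbf{Set}}
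\newcommand{\XG}{(X_G)_\nabla}
\newcommand{\PG}{(P_G)_\nabla}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sC}{\mathcal C}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\ul}{\underline}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Chern-Weil theory without invariant connections]{On equivariant Chern-Weil theory without invariant connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freed identified the equivariant Chern-Weil forms of a $G$-invariant connection with ordinary Chern-Weil forms on the differential Borel quotient~$\XG$. We remove the invariance hypothesis, for every finite dimensional Lie group~$G$. Each principal bundle over~$\XG$ comes from an equivariant bundle over~$X$, and an arbitrary connection on the latter gives explicit cocycles for the characteristic classes of the former. These classes lie in the cohomology of~$\XG$ with coefficients in differential forms. We compute this cohomology in all degrees; degree zero is the theorem of Freed and Hopkins. The key fact is that there are no higher extensions between the sheaves of differential forms on the site of manifolds.
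\end{abstract}
\maketitle

Let a Lie group~$G$ act on a principal $H$-bundle $P\to X$. If $G$ preserves a connection~$\Theta$, then the Chern-Weil forms of~$\Theta$ have equivariant extensions~\cite{BV}. Freed~\cite{F} and Redden~\cite{R1} proved that these extensions are the ordinary Chern-Weil forms of a connection on $\PG\to\XG$, the differential Borel quotient of Freed and Hopkins~\cite{FH}. Redden~\cite{R2} then showed that every principal bundle \emph{with connection} over~$\XG$ arises in this way. There are analogs for gerbes~\cite{PR} and applications to the families index theorem~\cite{W}. For noncompact~$G$, however, an invariant connection need not exist, and a characteristic class of~$\PG$ need not be represented by any differential form on~$\XG$ (Remark~\ref{rem:end}).

Here we drop the invariance hypothesis. To do so we must pass from the forms on~$\XG$, which were computed in~\cite{FH}, to the sheaf cohomology groups $H^q(\XG;\Omega^p)$. Theorem~\ref{thm:cohomology} computes them for all $p,q$ and all~$G$. Our main theorem, Theorem~\ref{thm:main}, classifies the principal bundles over~$\XG$, gives the curvature of the simplicial connection induced by an arbitrary~$\Theta$, and identifies its Chern-Weil cocycles with the characteristic classes of~$\PG$. For invariant~$\Theta$ the formulas reduce to Freed's.

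Simplicial Chern-Weil cocycles go back to \cite{B,BSS,D}. Getzler~\cite{Ge} built a Cartan model for noncompact groups out of group cochains, together with a Chern character for noninvariant connections; see also \cite{LTX,KT}. Those works use simplicial \emph{manifolds}, whose terms have no higher cohomology with coefficients in forms. The terms of the nerve of~$\XG$ are not manifolds, and the main new point is that they have no higher cohomology either (Theorem~\ref{thm:acyclic}). Grady~\cite{Gr} singles out this acyclicity as a condition under which the strict and derived de Rham complexes of a simplicial sheaf agree. Its proof requires some analysis and occupies the last three sections.

\subsection*{The cohomology of $\XG$}

Manifolds and Lie groups are finite dimensional; groups need not be compact or connected. Let $\Omega^p$ be the sheaf of $p$-forms on the site of manifolds, put $\sO=\Omega^0$, and let $\Omega^{\ge l}$ be the de Rham complex in degrees~$\ge l$. The cohomology of a sheaf or stack~$\sF$ with coefficients in an abelian sheaf or complex~$\mathcal A$ is $H^q(\sF;\mathcal A)=\Ext^q(\ZZ[\sF],\mathcal A)$.

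\begin{theorem}\label{thm:acyclic}
Let $Y$ be a manifold, $V$ a finite dimensional vector space, and $i\ge1$. Then $H^q\bigl(Y\times(\Omega^i\otimes V);\Omega^p\bigr)=0$ for all $p\ge0$ and $q>0$.
\end{theorem}

\noindent
We assume this for now. For $i=1$ and $V=\fg$, the groups with $q=0$ form the tensor product of~$\Omega^\bullet_Y$ with the Weil algebra of~$\fg$ \cite[Theorem~7.28]{FH}.

Let $X$ be a left $G$-manifold. A map from a test manifold to the stack~$\XG$ consists of a principal $G$-bundle with connection and an equivariant map from its total space to~$X$. Set
\[
 \sC^p(X)=\bigoplus_{2i+j=p}\Sym^i\fg^*\otimes\Omega^j_X,\qquad \Omega^p_G(X)=\sC^p(X)^G .
\]
Thus $\Omega^\bullet_G(X)$ is the Cartan model. Its differential is $d_G=d-\chi^a\iota_a$, where $\iota_a$ is contraction with the vector field of a basis element $e_a\in\fg$ and $\{\chi^a\}$ is the dual basis. The manifolds $X_k=G^{k+1}\times X$, with the diagonal left action, form a simplicial $G$-manifold. We give $\Omega^\bullet_G(X_\bullet)$ the total differential $\delta+(-1)^kd_G$, where $\delta$ is the alternating sum of the face maps. Write $H^\bullet(G;-)$ for group cohomology with smooth cochains.

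\begin{theorem}\label{thm:cohomology}
\
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every $l\ge0$, the cohomology $H^\bullet(\XG;\Omega^{\ge l})$ is that of the double complex $\Omega_G^{\ge l}(X_\bullet)$.
\item $H^q(\XG;\Omega^p)\cong H^q\bigl(G;\sC^p(X)\bigr)$ for all $p,q\ge0$.
\end{enumerate}
\end{theorem}

\noindent
The cochains in~(ii) are those of Getzler's model. For $X=\pt$ we obtain $H^q(B_\nabla G;\Omega^{2i})\cong H^q(G;\Sym^i\fg^*)$, and zero for odd forms. For a proper action, averaging against a cutoff function shows that the groups with $q>0$ vanish, so the Cartan model is already the derived de Rham complex of~$\XG$.

\begin{proof}
Let $\sX_k$ be the differential Borel quotient of~$X_k$. A map to~$\sX_k$ is a map to~$\XG$ together with $k+1$ trivializations of the $G$-bundle. So $\sX_\bullet$ is the \v Cech nerve of the covering $\sX_0\to\XG$, and the first trivialization gives
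\begin{equation}\label{eq:nerve}
 \sX_k\cong G^k\times X\times(\Omega^1\otimes\fg).
\end{equation}
By Theorem~\ref{thm:acyclic}, the forms on~$\sX_\bullet$ compute the cohomology of~$\XG$. The forms on~\eqref{eq:nerve} are the tensor product of $\Omega^\bullet_{G^k\times X}$ with the Weil algebra, which is the Weil model of the free $G$-manifold~$X_k$. This is naturally isomorphic to the Cartan model~\cite{MQ}, and (i) follows.

In the same way $H^q(\XG;\Omega^p)$ is the $\delta$-cohomology of~$\Omega^p_G(X_\bullet)$, which we compute as in~\cite{B}. Decompose by the form degree~$r$ along~$G^{k+1}$, and trivialize by left invariant forms. The summand of degree~$r$ is the cosimplicial vector space
\[
 [k]\longmapsto C^\infty\bigl(G^{k+1},\sC^{p-r}(X)\bigr)^G\otimes{\textstyle\bigwedge}^r(\fg^*\otimes\RR^{k+1}),
\]
where $\RR^{k+1}$ is spanned by the vertices of~$[k]$. The normalized complex of $[k]\mapsto\RR^{k+1}$ is an isomorphism $\RR\to\RR$, so is acyclic. An exterior power is a summand of a tensor power, and hence by the Eilenberg-Zilber theorem the summands with $r>0$ are acyclic. The summand with $r=0$ is the complex of homogeneous smooth group cochains.
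\end{proof}

\subsection*{Arbitrary connections and their Chern-Weil cocycles}

Let $\Aff^k=\{z\in\RR^{k+1}:\sum z_i=1\}$, which contains the simplex~$\Delta^k$, and fix $f\in(\Sym^l\mathfrak h^*)^H$. A principal $H$-bundle~$\sQ$ over any stack~$\sY$ has a characteristic class
\[
 f(\sQ)\in H^{2l}(\sY;\Omega^{\ge l}),
\]
defined as follows~\cite{BSS,D}. Choose a covering $\sY_0\to\sY$ by a sheaf of sets, and a connection on the pullback of~$\sQ$. Over the term~$\sY_k$ of the \v Cech nerve we obtain $k+1$ connections. Their combination with weights~$z_i$ is a connection over $\Aff^k\times\sY_k$, and these together form a \emph{simplicial connection}. Apply~$f$ to its curvature and integrate over~$\Delta^k$. The result is a $(2l-k)$-form on~$\sY_k$, which vanishes for $k>l$ since the curvature is at most linear in the~$dz_i$. By Stokes' theorem these forms constitute a cocycle. Its class does not depend on the choices, because two coverings with connection both map to their disjoint union.

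Next we recall the result of~\cite{F}. Let $\Theta$ be a $G$-invariant connection on $P\to X$ with curvature~$\Omega$. For a $G$-bundle~$Q$ with connection $\phi=\phi^ae_a$, the form $\Theta-\phi^a\cdot\iota_a\Theta$ descends to a connection on $Q\times_GP\to Q\times_GX$. This defines a connection on $\PG\to\XG$, whose curvature in the Cartan model is
\begin{equation}\label{eq:freed}
 \Omega-\chi^a\cdot\iota_a\Theta .
\end{equation}

Now let $\Theta$ be \emph{any} connection on the equivariant bundle~$P$. For $z\in\Aff^k$ and $(g_0,\dots,g_k)\in G^{k+1}$ set
\[
 \Theta_i=(g_i^{-1})^*\Theta,\qquad \Theta_z=\sum_i z_i\Theta_i .
\]
Let $\Omega_z$ be the curvature of the connection~$\Theta_z$ on~$P$, and let $d_i$ be the exterior derivative in the variable~$g_i$.

\begin{theorem}\label{thm:main}
Let $G,H$ be Lie groups and $X$ a $G$-manifold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The functor $P\mapsto\PG$ is an equivalence from the groupoid of $G$-equivariant principal $H$-bundles over~$X$ to the groupoid of all principal $H$-bundles over~$\XG$.
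\item An arbitrary connection~$\Theta$ on~$P$ induces a simplicial connection on~$\PG$. In the Cartan model its curvature over $\Aff^k\times\sX_k$ is
\begin{equation}\label{eq:curv}
 \Omega_G=\Omega_z-\chi^a\cdot\iota_a\Theta_z+\sum_i dz_i\wedge\Theta_i+\sum_i z_i\,d_i\Theta_i .
\end{equation}
\item Under Theorem~\ref{thm:cohomology}, the characteristic class $f(\PG)$ is the class of the cocycle with components
\[
 \int_{\Delta^k}f(\Omega_G)\;\in\;\Omega_G^{2l-k}(X_k),\qquad 0\le k\le l .
\]
Its image in $H^l(\XG;\Omega^l)\cong H^l\bigl(G;\sC^l(X)\bigr)$ is the class of
\[
 (-1)^{l(l-1)/2}f(\Theta_1-\Theta_0,\dots,\Theta_l-\Theta_0).
\]
\end{enumerate}
\end{theorem}

\noindent
If $\Theta$ is invariant, then $\Theta_z=\Theta$ and the last two terms of~\eqref{eq:curv} vanish. Only the component with $k=0$ survives, and it is the equivariant Chern-Weil form of~\cite{BV,F}.

\begin{proof}
Put $F=\Omega^1\otimes\fg$. For~(i) it suffices, by descent along $\sX_\bullet\to G^\bullet\times X$, to prove that pullback from a manifold~$Y$ to $Y\times F$ is an equivalence on principal $H$-bundles. A map from $Y\times F$ to a manifold is determined by its values on points, and $F(\pt)=0$. So every such map factors through~$Y$, and pullback is fully faithful.

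Let $\sQ$ be a bundle over $Y\times F$, and write $\sQ(y,\alpha)$ for its pullback by a map $(y,\alpha)$ from a Cartesian space~$U$. Given $u\colon U'\to U$ and $\beta\in F(U')$, consider the bundle $\sQ(y\circ u,u^*\alpha+s\beta)$ over $\RR\times U'$, where $s$ is the coordinate on~$\RR$. Consider the $H$-invariant lifts of $\partial/\partial s$ to this bundle along $\{s=0\}$. As $(u,\beta)$ varies, they form a torsor over $U\times F$ for the adjoint bundle of $\sQ(y,\alpha)$, which is a trivial vector bundle on~$U$. We have $H^1(U\times F;\sO)=0$ by Theorem~\ref{thm:acyclic}, and $H^0(U\times F;\sO)=C^\infty(U)$. Hence the torsor has a unique section which is the product lift when $\beta=0$. By uniqueness this section is natural in $(U,y,\alpha)$.

Apply this to the map $(y,t\alpha)$ on $\RR\times U$, with $\beta=\alpha$. The bundle $\sQ(y,(t+s)\alpha)$ is the pullback of $\sQ(y,t\alpha)$ by addition, so we obtain a natural $H$-invariant lift of $\partial/\partial t$ to $\sQ(y,t\alpha)$. Its flow is a natural isomorphism $\sQ(y,0)\cong\sQ(y,\alpha)$. This proves~(i).

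For~(ii), regard $\Theta_z$ as a connection on $\Aff^k\times G^{k+1}\times P\to\Aff^k\times X_k$ which vanishes in the directions of $z$ and the~$g_i$. It is invariant under the diagonal action of~$G$, so it induces a connection over $\Aff^k\times\sX_k$. Freed's construction is natural and affine in the connection. Therefore this is the simplicial connection associated to the connection over~$\sX_0$. The curvature of~$\Theta_z$ on the product is $\Omega_z+\sum dz_i\wedge\Theta_i+\sum z_i\,d_i\Theta_i$, so \eqref{eq:freed} gives~\eqref{eq:curv}.

The first assertion of~(iii) follows by computing $f(\PG)$ with the covering $\sX_0\to\XG$. In the component with $k=l$, each of the $l$ curvature factors must contribute a~$dz_i$. So only the term $\sum_{i\ge1}dz_i\wedge(\Theta_i-\Theta_0)$ of~\eqref{eq:curv} matters, and integration over~$\Delta^l$ gives the stated group cocycle.
\end{proof}

\subsection*{Extensions between sheaves of forms}

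Let $\Cart$ be the category of Cartesian spaces~$\RR^m$ and smooth maps. For a Fr\'echet space~$W$ let $\Omega^p_W$ be the sheaf of $W$-valued $p$-forms. It is fine on every manifold, so $\Ext$ groups into it may be computed in abelian presheaves on~$\Cart$, as we do from now on. Tensor products are over~$\ZZ$. For a manifold~$Y$ we have
\begin{equation}\label{eq:kunneth}
 \Omega^p_W(Y\times-)=\bigoplus_b\Omega^b_{\Omega^{p-b}(Y;W)},
\end{equation}
and $H^q(Y\times\sF;\Omega^p)=H^q\bigl(\sF;\Omega^p(Y\times-)\bigr)$. We deduce Theorem~\ref{thm:acyclic} from its linear version.

\begin{theorem}\label{thm:ext}
$\Ext^q(\Omega^i,\Omega^p_W)=0$ for all $i,p\ge0$ and $q>0$. The only nonzero homomorphisms $\Omega^i\to\Omega^p_W$ are $\beta\mapsto w\beta$ for $p=i$ and $\beta\mapsto w\,d\beta$ for $p=i+1$, where $w\in W$.
\end{theorem}

\noindent
The statement about homomorphisms is classical for $W=\RR$; see~\cite{NS} and the references there. For a commutative $\QQ$-algebra~$A$ let $CH_n(A)=A^{\otimes(n+1)}$ be the Hochschild complex. The Hochschild-Kostant-Rosenberg formula $\epsilon(a_0\otimes\dots\otimes a_n)=\frac1{n!}\,a_0\,da_1\cdots da_n$ defines a chain map
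\[
 \epsilon\colon CH_\bullet(\sO)\longrightarrow\bigoplus_n\Omega^n[n],
\]
where the target has zero differential. It is not a quasi-isomorphism, even on a point. The analytic input, proved in the next two sections, is that forms cannot detect the difference.

\begin{proposition}\label{prop:hkr}
The map $\epsilon$ induces an isomorphism on $\Ext^\bullet(-,\Omega^p_W)$.
\end{proposition}

We shall differentiate cohomology classes with respect to parameters. Let $T\in\Cart$, and let $\phi\colon\ZZ[T]\otimes N'\to N$ be a map of complexes, viewed as a family of maps~$\phi_t$. Tensoring with~$\ZZ[T]$ is left adjoint to $\mathcal A\mapsto\mathcal A(T\times-)$, and both functors are exact. So a class $c\in\Ext^q(N,\Omega^p_W)$ pulls back to a class with coefficients in $\Omega^p_W(T\times-)$. We denote its component $b=p$ in~\eqref{eq:kunneth} by
\[
 c(\phi_t)\in\Ext^q\bigl(N',\Omega^p_{C^\infty(T,W)}\bigr).
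\]
This operation is compatible with reparametrization, with composition of families, and with continuous linear maps of coefficients. Evaluation, differentiation, and integration in~$t$ are such linear maps. So they act on these classes, and they obey the chain rule and the fundamental theorem of calculus.

In particular, suppose that the multiplicative monoid~$\RR$ acts on~$N$ by a family $\ZZ[\RR]\otimes N\to N$. Define $\Pi c=\partial_s|_{s=0}\,c(s)$. Then $\Pi^2c=\partial_s\partial_{s'}|_0\,c(ss')=\Pi c$. We call the image of the idempotent~$\Pi$ the \emph{weight one part}. The long exact sequences of equivariant complexes restrict to exact sequences of weight one parts. The next lemma uses the bar construction in the manner of~\cite{Br}.

\begin{lemma}\label{lem:linear}
Let $M$ be a presheaf of $\sO$-modules and $N$ a torsionfree abelian presheaf. Let $\RR$ act by scaling~$M$. Then
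\[
 \Ext^q(N\otimes M,\Omega^p_W)\longrightarrow\Ext^q(N\otimes\ZZ[M],\Omega^p_W)
\]
is an isomorphism onto the weight one part.
\end{lemma}

\begin{proof}
On the left side $c(s+s')=c(s)+c(s')$. Hence $\partial_sc(s)$ is the constant~$\Pi c$, and integration from $0$ to~$1$ gives $\Pi c=c$. On the right side we may replace $\ZZ[M]$ by $\overline M=\ZZ[M]/\ZZ[0]$, since $\Pi=0$ for a trivial action.

Suppose that $0\in\RR$ acts as zero on $M_1$ and~$M_2$. For a class on $N\otimes M_1\otimes M_2$, the chain rule gives
\[
 \Pi c=\partial_s|_0\,c(s,0)+\partial_s|_0\,c(0,s)=0 .
\]
Now the reduced normalized bar complex~$B$ of the abelian group~$M$ has terms $\overline M^{\otimes k}$ for $k\ge1$. Its homology in degree~$k$ is $\bigwedge^k_\QQ M$, a summand of~$M^{\otimes k}$. After tensoring with~$N$, neither the terms nor the homology in degrees $k\ge2$ contribute to the weight one part. So both maps in $\overline M[1]\to B\to M[1]$ induce isomorphisms on weight one parts, and their composite is the natural map.
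\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Apply Lemma~\ref{lem:linear} to each factor of $\sO^{\otimes(n+1)}$ in turn. It embeds $\Ext^q(\sO^{\otimes(n+1)},\Omega^p_W)$ in $H^q(\RR^{n+1};\Omega^p_W)$, which vanishes for $q>0$. For $q=0$ we obtain the forms of weight one in each coordinate. These are the combinations, with coefficients in~$W$, of the forms
\[
 x_0\cdots x_n\,\frac{dx_{i_1}}{x_{i_1}}\wedge\dots\wedge\frac{dx_{i_p}}{x_{i_p}} .
\]
Let $S^n$ be the span of the $dx_i/x_i$. The Hochschild face maps multiply coordinates, so $S^\bullet$ is the cosimplicial space of cochains on the circle $\Delta^1/\partial\Delta^1$. Thus $\Ext^n(CH_\bullet(\sO),\Omega^p_W)=H^n(\bigwedge^pS^\bullet)\otimes W$.

The complex $\bigwedge^pS^\bullet$ is the summand of the cochains on the $p$-torus on which permutations act by their sign. The $n$th cohomology of the torus is $\bigwedge^n\RR^p$. It contains the sign representation once if $n\in\{p-1,p\}$, and not at all otherwise. By Proposition~\ref{prop:hkr}, for $n\ge0$ we therefore have
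\[
 \bigoplus_{i+q=n}\Ext^q(\Omega^i,\Omega^p_W)\cong\begin{cases}W,&n\in\{p-1,p\};\\0,&\text{otherwise.}\end{cases}
\]
In the first case the homomorphisms named in the theorem define an injection of~$W$ into the left side. The composite $W\to W$ is natural in~$W$, so it is a nonzero scalar. Hence these homomorphisms account for everything.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
Put $F=\Omega^i\otimes V$. By~\eqref{eq:kunneth} it suffices to prove that $H^q(F;\Omega^p_W)=0$ for $q>0$ and all~$W$. We use induction on~$p$; forms of negative degree are zero.

Put $W'=V^*\otimes W$. By Theorem~\ref{thm:ext} and~\eqref{eq:kunneth}, the derived internal Hom from the abelian presheaf~$F$ to~$\Omega^p_W$ is $\Omega^{p-i}_{W'}\oplus\Omega^{p-i-1}_{W'}$, concentrated in degree zero. Here $(\eta,\eta')$ acts by $\beta\mapsto\eta\wedge\beta+\eta'\wedge d\beta$. So by adjunction and the inductive hypothesis,
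\[
 \Ext^q(\ZZ[F]\otimes F,\Omega^p_W)=H^q\bigl(F;\Omega^{p-i}_{W'}\oplus\Omega^{p-i-1}_{W'}\bigr)=0 .
\]
Let $c\in H^q(F;\Omega^p_W)$. The class $\partial_s|_0\,c(\alpha+s\beta)$ on $F\times F$ has weight one in~$\beta$, so it vanishes by Lemma~\ref{lem:linear}. Pull back by the family $\alpha\mapsto(t\alpha,\alpha)$ to find $\partial_t\,c(t\alpha)=0$. Hence $c=c(0\cdot\alpha)$, and this class is pulled back from $H^q(\pt;\Omega^p_W)=0$.
\end{proof}

\subsection*{Thin families}

To prove Proposition~\ref{prop:hkr} we introduce families of functions indexed by countable sets. They are chosen large enough to allow the summation of series, and small enough to be interpolated by smooth curves. The telescoping arguments of this section are modeled on those of Clausen and Scholze for solid and gaseous modules~\cite{CS}.

Let $E$ be a Fr\'echet space with increasing seminorms $\|\cdot\|_k$, $k\ge1$. For $Y\subset E$ let $\nu_k(Y,\ve)$ be the least number of sets of $\|\cdot\|_k$-diameter at most~$\ve$ which cover~$Y$. Call $Y$ \emph{thin} if $\nu_k(Y,\ve)=O(\ve^{-\delta})$ as $\ve\to0$, for all $k$ and all $\delta>0$. For example, $\{2^{-n}:n\ge0\}\subset\RR$ is thin. Thin sets are bounded. Thinness is preserved by finite unions, finite products, and maps which are Lipschitz on bounded sets (for each seminorm of the target, with respect to some seminorm of the source).

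Let $\Set$ be the site of countable sets, with finite partitions as coverings. Taking sections over a set is exact on abelian sheaves. So sheafifying the source does not change $\Ext$ groups into a sheaf, and we sheafify without comment. A Fr\'echet space~$E$ defines two sheaves:
\[
 \ul E(I)=\{\text{maps }I\to E\text{ with thin image}\},\qquad E^b(I)=\ell^\infty(I,E),
\]
the second consisting of all bounded maps. A section of the free sheaf~$\ZZ[I]$ is a family in $\bigoplus_I\ZZ$ which is bounded in the $\ell^1$~norm. A section of $\ZZ[I]\otimes\ul E$ is a family in $\bigoplus_IE$ with a bounded number of nonzero entries, all lying in one thin set. To see this, partition the index set of a family according to the coincidences among finitely many maps to~$I$.

Call a complex~$M$ \emph{negligible} if $\Ext^\bullet(M,W^b)=0$ for every Fr\'echet space~$W$. Call a map a \emph{$b$-equivalence} if its cone is negligible. Negligible complexes are closed under cones, retracts, direct sums, and hence filtered colimits. We have
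\[
 \Ext^\bullet(\ZZ[I]\otimes M,W^b)=\Ext^\bullet\bigl(M,\ell^\infty(I,W)^b\bigr).
\]
So they are also closed under tensoring with~$\ZZ[I]$, and therefore with any torsionfree sheaf, which we may resolve by sums of free ones.

We use the following criterion. Let $D$ be an endomorphism of~$\ZZ[I]$ whose transpose is an automorphism of $\ell^\infty(I,W)$ for all~$W$. Suppose that $\rho\colon\ZZ[I]\otimes M\to M$ satisfies $\rho\circ(D\otimes1)=0$, and that $\rho_i$ is the identity for some $i\in I$. Then $M$ is negligible, because its identity map factors through the negligible complex $\operatorname{cone}(D)\otimes M$. Note that $\rho$ is the same as a natural additive map $M(I')\to M(I\times I')$.

\begin{lemma}\label{lem:scalars}
The multiplication $\ul\RR\otimes\ul E\to\ul E$ is a $b$-equivalence.
\end{lemma}

\begin{proof}
It suffices to prove that $\ZZ\to\ul\RR$ is a $b$-equivalence, since its tensor product with~$\ul E$ is a section of the multiplication. Let $\sG\subset\ul\RR$ be the image of the map $\ZZ[\NN]\to\ul\RR$ given by $[n]\mapsto2^{-n}$, $n\ge0$. An integer polynomial~$u(x)$ with $u(1/2)=0$ equals $(1-2x)v(x)$ for an integer polynomial~$v$, and $\|v\|_{\ell^1}\le\|u\|_{\ell^1}$. So $\sG$ is the cokernel of the injective endomorphism $[n]\mapsto[n]-2[n+1]$ of~$\ZZ[\NN]$. The transpose of this endomorphism on $\ell^\infty(\NN,W)$ is surjective, and its kernel consists of the sequences~$2^{-n}w$. Hence $\ZZ\to\sG$ is a $b$-equivalence.

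It remains to show that $\ul\RR/\sG$ is negligible. Set $\rho_n(a)=2^{-n}\{4^na\}$, where the braces denote the fractional part. If $Y$ is thin, then so is $\bigcup_n\rho_n(Y)$. Indeed, the terms with $2^{-n}\le\ve$ lie in $[0,\ve]$. Each of the other $O(\log1/\ve)$ maps~$\rho_n$ sends a set of diameter~$\ve^2$ into two sets of diameter~$\ve$. Furthermore,
\begin{align*}
 \rho_n(a)+\rho_n(a')-\rho_n(a+a')&\in\{0,2^{-n}\}, & \rho_n(2^{-m})&\in\{0\}\cup2^{-\NN},\\
 2\rho_n(a)-\rho_{n+1}(a)&\in2^{-n-1}\{0,1,2,3\}, & a-\rho_0(a)&\in\ZZ .
\end{align*}
The first line shows that $\rho$ induces an additive map $\ZZ[\NN]\otimes(\ul\RR/\sG)\to\ul\RR/\sG$. The second line shows that it satisfies the criterion with $D[n]=2[n]-[n+1]$.
\end{proof}

\begin{lemma}\label{lem:tensor}
For $U\in\Cart$, the multiplication $\ul{C^\infty(U)}\otimes\ul E\to\ul{C^\infty(U,E)}$ is a $b$-equivalence.
\end{lemma}

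\begin{proof}
Let $\lambda(E)$ be the space of sequences $(x_j)_{j\ge1}$ in~$E$ for which all the seminorms
\[
 \|x\|_k=\sup\bigl\{\,j^k\|x_j\|_k:2^k\nmid j\,\bigr\}
\]
are finite. For $a\ge1$, the $a$th \emph{block} is the set of odd multiples of~$2^{a-1}$. Thus $\lambda(E)$ is the product over the blocks of spaces of rapidly decreasing sequences. A partition of unity and Fourier series exhibit $C^\infty(U,E)$ as a retract of~$\lambda(E)$, naturally in~$E$. So it suffices to treat $\ul{\lambda(\RR)}\otimes\ul E\to\ul{\lambda(E)}$.

Let $\sL(E)\subset\ul{\lambda(E)}$ be the subsheaf of families with a bounded number of nonzero entries. We claim that the quotient is negligible. Make the positive integers into a tree in which $j$ has the children $2j$ and $2j+1$. For $2^n\le j<2^{n+1}$, let $\rho_jx$ be $4^n$ times the restriction of~$x$ to $j$ and its descendants. Then
\[
 \|\rho_jx\|_k\le j^{-N}\|x\|_{k+N+2}\qquad\text{for all }N\ge0 .
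\]
Let $Y$ be thin. All but $O(\ve^{-\delta})$ of the sets~$\rho_jY$ lie in the $\|\cdot\|_k$-ball of radius~$\ve/2$, and each is covered by $\nu_{k+2}(Y,\ve)$ sets of diameter~$\ve$. So $\bigcup_j\rho_jY$ is thin. Moreover, $\rho$ preserves~$\sL(E)$, the map $\rho_1$ is the identity, and $(4\rho_j-\rho_{2j}-\rho_{2j+1})x$ has at most one nonzero entry. The criterion with $D[j]=4[j]-[2j]-[2j+1]$ proves the claim.

We are reduced to the map $\sL(\RR)\otimes\ul E\to\sL(E)$. Let $w\in\lambda(\RR)$ have entries in~$2^\ZZ$. Let $\sL_w(E)$ consist of the families with a bounded number of nonzero entries for which the quotients $x_j/w_j$ lie in one thin set. It is a subsheaf of~$\sL(E)$, because the one-term truncations of~$w$ form a thin subset of~$\lambda(\RR)$. It increases with~$w$, because $2^{-\NN}$ is thin. Since $\sL_w(E)\cong\ZZ[\NN]\otimes\ul E$, Lemma~\ref{lem:scalars} shows that $\sL_w(\RR)\otimes\ul E\to\sL_w(E)$ is a $b$-equivalence. So it suffices to show that $\sL(E)$ is the union of the~$\sL_w(E)$.

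Let $Y\subset\lambda(E)$ be thin, and let $Y_j\subset E$ be its set of $j$th entries. On the $a$th block choose a rapidly decreasing sequence $v_j\in2^\ZZ$ such that $\sup_{Y_j}\|\cdot\|_k=O(v_j^2)$ for every~$k$. This is possible because any countable collection of rapidly decreasing sequences is dominated, up to constants, by a single one. Let $Y'_a$ be the union of the sets $Y_j/v_j$ over the block. Fix $k\ge a$. Outside the $\|\cdot\|_k$-ball of radius~$\ve/2$, only indices with $v_j\ge c\,\ve$ contribute, for some constant $c>0$. There are $O(\ve^{-\delta})$ such indices, and for each of them $\nu_k(Y_j/v_j,\ve)\le\nu_k(Y,c\,\ve^2)$. Hence $Y'_a$ is thin.

Finally, choose $\eta_a\in2^\ZZ$ so small that $\eta_aY'_a$ lies in the $\|\cdot\|_a$-ball of radius~$2^{-a}$ and $\nu_a(\eta_aY'_a,\ve)\le\ve^{-1/a}$ for all $\ve\le1$. For any $a_0\ge k$, the union of the $\eta_aY'_a$ with $a\ge a_0$ then has $\nu_k=O(\ve^{-1/a_0}\log1/\ve)$. So $\bigcup_a\eta_aY'_a$ is thin, and we take $w_j=v_j/\eta_a$ on the $a$th block.
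\end{proof}

\begin{lemma}\label{lem:thinhkr}
For $U\in\Cart$, the map $\epsilon\colon CH_\bullet\bigl(\ul{C^\infty(U)}\bigr)\to\bigoplus_n\ul{\Omega^n(U)}[n]$ is a $b$-equivalence.
\end{lemma}

\begin{proof}
The map factors through the complex $\ul{C^\infty(U^{\bullet+1})}$. The first arrow is a $b$-equivalence in each degree by Lemma~\ref{lem:tensor}, and so is a $b$-equivalence. The second arrow comes from a homotopy equivalence of complexes of Fr\'echet spaces, with continuous linear maps and homotopies, by the argument of Connes~\cite{C}. Namely, the completed bar complex and the Koszul complex of the diagonal are both topologically free resolutions of $C^\infty(U)$ over $C^\infty(U\times U)$ with continuous linear contractions. So the antisymmetrization map between them is a continuous homotopy equivalence of modules. After tensoring with~$C^\infty(U)$, the map~$\epsilon$ is its left inverse.
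\end{proof}

\subsection*{Interpolation by flat curves}

It remains to show that an extension class on~$\Cart$ extends to thin families. The reason is that a thin family lies on a smooth curve whose velocity vanishes to infinite order along the family. For real valued families compare~\cite{BN}. A function is \emph{flat} on a set if it and all its derivatives vanish there.

\begin{lemma}\label{lem:curve}
Let $y\in\ul E(I)$. There exist a thin compact set $Z\subset\RR$, a map $\tau\colon I\to Z$ with dense image, and a smooth curve $\gamma\colon\RR\to E$ such that $\gamma\circ\tau=y$ and $\gamma'$ is flat on~$Z$.
\end{lemma}

\begin{proof}
By thinness and a diagonal argument, for each $n\ge0$ we can partition~$I$ into at most $2^{2^n}$ parts whose images have $\|\cdot\|_k$-diameter $O(2^{-N2^n})$, for all $k$ and~$N$. Label the parts by binary words of length~$2^n$. Concatenating the labels assigns to each $i\in I$ a binary sequence $(\sigma_l(i))_{l\ge1}$. If the sequences of $i$ and~$i'$ agree before position~$l$, then $\|y(i)-y(i')\|_k\le\omega_k(l)$, where $\omega_k(l)=O(2^{-Nl})$ for all~$N$.

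Choose positive integers~$\psi_l$ which are nondecreasing and tend to infinity so slowly that $\omega_k(l)=O(3^{-Nl\psi_l})$ for all $k$ and~$N$. Set $\tau(i)=\sum_l\sigma_l(i)\,3^{-l\psi_l}$, and let $Z$ be the closure of~$\tau(I)$. It is covered by $2^l$ intervals of length $3^{-l\psi_l}$, so it is thin. If two sequences first differ at position~$l$, then $|\tau(i)-\tau(i')|\ge\frac123^{-l\psi_l}$. Hence $y$ induces a map $\gamma\colon Z\to E$ with
\[
 \|\gamma(t)-\gamma(t')\|_k=O(|t-t'|^N)\qquad\text{for all }k,N .
\]
Fix a smooth function~$\kappa$ on $[0,1]$ which equals $0$ near~$0$ and $1$ near~$1$. On a bounded complementary interval $(a,b)$ of~$Z$, put
\[
 \gamma(t)=\gamma(a)+\kappa\Bigl(\frac{t-a}{b-a}\Bigr)\bigl(\gamma(b)-\gamma(a)\bigr).
\]
Make $\gamma$ constant on the two unbounded intervals. The estimate above persists for $t\in\RR$ and $t'\in Z$. Off~$Z$, each derivative of positive order is $O(\dist(t,Z)^N)$ in each seminorm. So $\gamma$ is smooth and $\gamma'$ is flat on~$Z$.
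\end{proof}

Let $J\subset C^\infty(\RR)$ be the ideal of functions flat on~$Z$, and let $J_+$ consist of those which are positive off~$Z$. We need Tougeron's lemma~\cite[Chapter~V]{T} in the following form: \emph{finitely many smooth curves in Fr\'echet spaces which are flat on~$Z$ are all divisible by a single $h\in J_+$, with flat quotients.} To construct~$h$, take a partition of unity $\{\kappa_n\}_{n\ge0}$ on $\RR\setminus Z$ with $\kappa_n^{(r)}=O(2^{nr})$, such that $\dist(t,Z)$ is comparable to~$2^{-n}$ on the support of~$\kappa_n$ for $n\ge1$, and is bounded below for $n=0$. Put $h=\sum2^{-n\psi_n}\kappa_n$. If $\psi_n\to\infty$, then $h\in J_+$. If $\psi_n$ grows slowly enough, then the decay of the given curves and their derivatives near~$Z$ outweighs the growth of each derivative of~$1/h$. In particular $J=J^2$, and $J_+$ is directed by divisibility.

A \emph{$C^\infty$-ring}~$A$ is a product preserving functor $\RR^m\mapsto A^m$ from $\Cart$ to sets. For an abelian presheaf~$M$ on~$\Cart$, let $\LL M(A)$ be the bar complex whose term in degree~$q$ is
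\[
 \bigoplus_{\RR^{m_0}\to\dots\to\RR^{m_q}}\ZZ[A^{m_0}]\otimes M(\RR^{m_q}).
\]
This is the derived left Kan extension of~$M$. It is exact in~$M$, it commutes with filtered colimits in~$A$, and $\LL M(C^\infty(U))\simeq M(U)$ for $U\in\Cart$. If $A_\bullet\to A$ is a simplicial resolution, then so is $A_\bullet^m\to A^m$, and hence the total complex of $\LL M(A_\bullet)$ is quasi-isomorphic to~$\LL M(A)$.

For $U\in\Cart$ and a countable set~$I$, let $A(U,I)=\ul{C^\infty(U)}(I)$. This is a $C^\infty$-ring, since composition with a smooth function is Lipschitz on bounded sets. An element $a\in A(U,I)^m$ is a family of maps $a(i)\colon U\to\RR^m$. Pullback along these maps defines natural augmentations
\begin{equation}\label{eq:aug}
\begin{aligned}
 \LL(\sO^{\otimes n})\bigl(A(U,I)\bigr)&\longrightarrow A(U,I)^{\otimes n},\\
 \LL\Omega^n\bigl(A(U,I)\bigr)&\longrightarrow\ul{\Omega^n(U)}(I).
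\end{aligned}
\end{equation}

\begin{lemma}\label{lem:kan}
The maps~\eqref{eq:aug} are quasi-isomorphisms.
\end{lemma}

\begin{proof}
The first map is defined for every $C^\infty$-ring. It is a quasi-isomorphism for free $C^\infty$-rings, since these are filtered colimits of the rings $C^\infty(\RR^m)$. Every $C^\infty$-ring has a free simplicial resolution, so the general case follows from the K\"unneth theorem.

For the second map, first fix a thin compact set $Z\subset\RR$. Let $R=\Omega^\bullet(\RR\times U)$, and let $t$ be the coordinate on~$\RR$. By Tougeron's lemma, $JR$ is the ideal of forms which are flat on $Z\times U$. Put $B=R^0/JR^0$. We claim that
\begin{equation}\label{eq:whitney}
 \LL\Omega^n(B)\simeq R^n/JR^n .
\end{equation}
For $h\in J_+$ consider the cosimplicial Cartesian space
\[
 N_h^k=\Bigl\{(t,u,y)\in\RR\times U\times\RR^{k+1}:\sum y_i=h(t)\Bigr\}.
\]
The map $\RR\times U\times\Aff^k\to N^k_h$ given by $y=h(t)z$ is a diffeomorphism over the dense set $t\notin Z$. So it identifies $\Omega^\bullet(N_h^k)$ with a subalgebra of $\Omega^\bullet(\RR\times U\times\Aff^k)$, which grows when $h$ is replaced by a divisor. Let $R_k$ be the directed union of these subalgebras. Then $R_0=R$ and $\LL\Omega^n(R_k^0)\simeq R_k^n$.

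If $\varphi\in J$, then $\varphi z_i\in R_k$, and therefore also $\varphi\,dz_i=d(\varphi z_i)-\varphi'z_i\,dt\in R_k$. Since $J=J^2$, the ideal~$JR_k$ contains these elements and is stable under multiplication by the~$z_i$. In particular it contains the $y_i$ and the~$dy_i$, so Hadamard's lemma gives $R_k=R+JR_k$. Elements of~$JR_k$ are flat over~$Z$, so $R\cap JR_k=JR$. Thus $R_\bullet/JR_\bullet$ is the constant simplicial algebra $R/JR$.

On the other hand, $JR_\bullet$ is a module over the simplicial ring of polynomial functions on~$\Aff^\bullet$. The $\pi_0$ of that ring is zero, since $z_0$ on~$\Aff^1$ has the faces $0$ and~$1$. Hence $JR_\bullet$ is acyclic. It follows that $R^0_\bullet$ resolves~$B$ and $R^n_\bullet$ resolves $R^n/JR^n$, which proves~\eqref{eq:whitney}.

Now put $A=A(U,I)$ and take a cycle in $\LL\Omega^n(A)$. It involves finitely many elements $a_1,\dots,a_r$ of~$A$. Apply Lemma~\ref{lem:curve} to the family $(a_1,\dots,a_r)$ to obtain $Z$ and~$\tau$. Since $Z$ is thin, evaluation at the points $t=\tau(i)$ defines a map of $C^\infty$-rings $B\to A$. Let $B'\subset B$ be the $C^\infty$-subring of functions whose $t$-derivative is flat on $Z\times U$. Its image contains $a_1,\dots,a_r$. The map $B'\to A$ is injective, because $\tau(I)$ is dense in~$Z$. So our cycle lifts to a cycle in $\LL\Omega^n(B')$, and hence to a cycle in $\LL\Omega^n(B)$. If it has positive degree, then it is a boundary by~\eqref{eq:whitney}.

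If it has degree zero, then its class in $R^n/JR^n$ is represented by a sum~$\eta$ of pullbacks of forms by maps $\RR\times U\to\RR^m$ with flat $t$-derivative. So both the contraction and the Lie derivative of~$\eta$ along $\partial/\partial t$ are flat on $Z\times U$. If the augmentation of the cycle vanishes, then $\eta$ also restricts to zero on each slice $\{t\}\times U$ with $t\in Z$. Then $\eta$ is flat, and again the cycle is a boundary. Finally, the augmentation is surjective, since a thin family of forms is a combination of coordinate forms with coefficients in~$A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hkr}]
Let $K$ be the cone of~$\epsilon$, and let $c\colon K\to\Omega^p_W[q]$ be a morphism in the derived category of presheaves on~$\Cart$. We must show that $c=0$. Define a complex and a presheaf on $\Cart\times\Set$ by
\[
 \widetilde K(U,I)=\LL K\bigl(A(U,I)\bigr),\qquad\widetilde\Omega(U,I)=\ell^\infty\bigl(I,\Omega^p_W(U)\bigr).
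\]
As in~\eqref{eq:aug}, pullback defines a natural map $\LL\Omega^p_W(A(U,I))\to\widetilde\Omega(U,I)$. Its composite with~$\LL c$ is a morphism $\tilde c\colon\widetilde K\to\widetilde\Omega[q]$, whose restriction to $I=\pt$ is~$c$.

By Lemmas \ref{lem:thinhkr} and~\ref{lem:kan}, the complex $\widetilde K(U,-)$ is negligible for every~$U$. The bar resolution in the variable~$U$ gives a spectral sequence converging to $\Ext^\bullet(\widetilde K,\widetilde\Omega)$, with
\[
 E_1^{r,s}=\prod_{U_0\to\dots\to U_r}\Ext^s_{\Set}\bigl(\widetilde K(U_r,-),\,\Omega^p_W(U_0)^b\bigr)=0 .
\]
Therefore $\tilde c=0$, and so $c=0$.
\end{proof}

\begin{remark}\label{rem:end}
The higher cohomology in Theorem~\ref{thm:main} is indispensable. Let $G=SL_2(\CC)$ act on the $\CC^\times$-bundle $P=\CC^2\setminus0$ over $X=\CC P^1$. There is no nonzero invariant 2-form on~$X$, so every 2-form on~$\XG$ restricts to zero on~$X$. Since $c_1(P)\ne0$, no form on~$\XG$ represents the first Chern class of~$\PG$. It is detected instead by the class of $\Theta_1-\Theta_0$ in $H^1(\XG;\Omega^1)$.

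Nor is Theorem~\ref{thm:ext} formal, for it fails for polynomial forms on the category of real affine spaces and polynomial maps. There we have an exact sequence of K\"ahler differentials
\[
 0\longrightarrow\sO\otimes_\RR\Omega^1_{\RR/\QQ}\longrightarrow\Omega^1_{\sO/\QQ}\longrightarrow\Omega^1\longrightarrow0 .
\]
Push it out along a nonzero derivation of~$\RR$ over~$\QQ$. A splitting would extend that derivation to a natural additive map $\Omega^1_{\sO/\QQ}\to\sO$. Such a map sends $a\,db$ to a fixed multiple of~$ab$, and is therefore zero because $d1=0$. In the smooth category, flat curves rule out these classes.

Finally, our proof of Theorem~\ref{thm:cohomology} uses that $G$ and~$X$ are finite dimensional. We make no claim about the higher cohomology for the gauge and diffeomorphism groups which appear in the discussion of anomalies in~\cite{F}.
\end{remark}

\end{document}
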